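\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\eps}{\epsilon}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{\sl Wetting films allow Saffman-Taylor fingers\\ of every width below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary Hele-Shaw fingers are studied with surface tension and with the films of fluid left on the plates. The films obey Bretherton's two-thirds law, rounded off analytically at vanishing speed. The boundary conditions are written, without approximation, as a nonlinear differential equation in the complex plane. It is proved that, at small capillary number $\Ca$, symmetric fingers exist for every relative width $0<\lambda<\frac12$. In particular, neither $\frac12$ nor $\frac1{\sqrt5}$ is a lower limit. The fingers form infinitely many families, on which $\lambda^2(1-\lambda)/(1-2\lambda)\sim K_n\,\eps\,\Ca^{-3/2}$, with $\eps$ the thickness to width ratio of the cell. This establishes a selection law that Tanveer obtained formally. The constants $K_n$ do not depend on the rounding, and their growth rate in $n$ is found in closed form.
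\end{abstract}

\section{Introduction}

A gas pushed into a viscous fluid in a Hele-Shaw channel forms a finger that advances without change of shape. Saffman and Taylor \cite{st} found an exact profile for each relative width $\lambda$ by neglecting surface tension. McLean and Saffman \cite{mc} and Vanden-Broeck \cite{van} restored the surface tension and computed a discrete set of widths, all above $\frac12$. Combescot et al.\ \cite{com}, among others, traced this selection to exponentially small terms. The measurements of Tabeling et al.\ \cite{tab}, however, reach widths below $\frac12$.

K\"albermann and Wallach \cite{kw} derived a nonlinear differential equation for the finger from a truncated expansion of the stream function. They obtained the limits $1>\lambda>1/\sqrt5$ and found profiles numerically. They pointed out that their treatment omits the third dimension, and with it the films left behind the finger.

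The boundary conditions that describe these films are due to Bretherton \cite{bre} and to Park and Homsy \cite{park}. Reinelt \cite{rei} included the films in numerical calculations and improved the agreement with experiment. The work closest to ours is that of Tanveer \cite{tan}. By formal matched asymptotics, and a numerical treatment of a nonlinear inner problem, he predicted fingers with $\lambda<\frac12$ that obey eq.~(\ref{law}) below. The form of that law and the scaling behind it are his.

The rigorous results known to us do not include films. For small surface tension, Tanveer and Xie \cite{tx} excluded symmetric fingers with $\lambda<\frac12$. Xie and Tanveer \cite{xt} constructed fingers slightly wider than $\frac12$, subject to a condition on the zeros of a Stokes constant. For bubbles in an unbounded cell, Baroncini et al.\ \cite{bgg} recently proved that the corresponding constant has infinitely many zeros, and so obtained infinitely many branches.

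The present work proves that the narrow fingers exist. As in ref.~\cite{kw}, the tool is a nonlinear differential equation for the interface, but here the equation is exact and no numerical input is used. The idea of testing symmetry near a complex singularity comes from Kruskal and Segur \cite{ks} and ref.~\cite{com}. The idea of solving for half a finger first and imposing symmetry afterwards is used in ref.~\cite{xt}.

\section{Basic equations}

The cell has width $w$ and thickness $b$. The finger moves with speed $U$ into a fluid of viscosity $\mu$, and the surface tension is $T$. We put $\Ca=\mu U/T$ and $\eps=b/w$. Lengths are measured in units of $w/2$ and velocities in units of $U$.

The velocity potential $\Phi$ is harmonic in the fluid, with $\Phi_y=0$ at $y=\pm1$. The velocity tends to $(V,0)$ far ahead, where $V$ is unknown. It tends to zero along the tails, where the interface approaches $y=\pm\lambda$.

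Let $\kappa$ be the curvature of the interface, positive for a convex finger. Let $N$ be its normal speed, which is the $x$ component of the unit normal pointing into the fluid. The conditions at the interface are \cite{park,rei}
\begin{equation}\label{bc}
\frac{\partial\Phi}{\partial n}=N\,[1-mF(N)],\qquad
\Phi=\sigma\kappa+cF(N)+\mbox{constant},
\end{equation}
with
\begin{equation}\label{par}
m=I\,\Ca^{2/3},\qquad c=\frac J3\,\eps\,\Ca^{-1/3},\qquad
\sigma=\frac{\pi\eps^2}{12\,\Ca}.
\end{equation}
Here $mF$ is the fraction of the gap occupied by the films, and $cF$ accounts for the pressure needed to deposit them. The constants are $I\approx1.337$ and $J\approx3.80$, but only their positivity is used. In terms of the parameter of ref.~\cite{kw}, $\sigma=\pi B$.

Bretherton's law is $F=N^{2/3}$. Its derivation fails where the interface is nearly parallel to the motion \cite{bf}, and we take $F$ to be regular there. Precisely, we assume the following.
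\begin{quote}
(F) The function $F$ is analytic in $\re N>0$ and near $N=0$, and is real for real $N$. Moreover $F(N)N^{-2/3}\to1$ as $N\to\infty$ in $|\arg N|\le\pi/3$.
\end{quote}
Examples are $(N+N_0)^{2/3}$ and $N^{2/3}(1-e^{-N/N_0})^{1/3}$, with any $N_0>0$, however small.

\medskip
\noindent{\bf Theorem.} {\sl There are positive constants $K_n$, defined for all large integers $n$ and depending only on $n$, $I$ and $J$, with
\begin{equation}\label{Kn}
K_n=\frac{7\pi^2J}{64\cdot3^{1/4}\,I^{7/4}}\;n+O(\log n),
\end{equation}
such that the following holds for each $n$ and each $F$ obeying (F).

(a) Fix $\lambda\in(0,\frac12)$. For every sufficiently small $\Ca$ there is an $\eps$ for which the problem has a symmetric finger solution of width $\lambda$, with an analytic interface. As $\Ca\to0$,
\begin{equation}\label{law}
\frac{\lambda^2(1-\lambda)}{1-2\lambda}=\big(K_n+o(1)\big)\,\frac{\eps}{\Ca^{3/2}} .
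\end{equation}
The interface lies within $O(\Ca^{2/3})$ of the Saffman-Taylor profile of the same width, and $V=\lambda+O(\Ca^{2/3})$.

(b) Fix instead any positive value of $\eps\,\Ca^{-3/2}$. For every sufficiently small $\Ca$ there is such a finger, with a width $\lambda\in(0,\frac12)$ that obeys eq.~(\ref{law}).}

\section{Complex potential approach}

Let $z(\zeta)=x+iy$ map the half plane $\re\zeta>0$, slit along $[1,\infty)$, onto the fluid. The imaginary axis corresponds to the interface, $\zeta=0$ to the nose, and the two sides of the slit to the walls. Write $p=dz/d\zeta$, and let $\omega=\Phi+i\Psi$ be the complex potential.

On $\zeta=it$ the unit normal is $v=p/|p|$. There we have
\[
N=\tfrac12(v+v^{-1}),\qquad \kappa=v_\zeta/p,\qquad
\omega_\zeta=|p|\,\partial_n\Phi-i\Phi_t .
\]
The first condition in eq.~(\ref{bc}) and the derivative of the second are therefore the real and imaginary parts of
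\begin{equation}\label{main}
\omega_\zeta=P_\zeta+\tfrac12\,p\,(1+v^{-2})-E,
\end{equation}
where
\begin{equation}\label{PE}
P=\frac{\sigma v_\zeta}{p}+c\,[f(v)-F(0)],\qquad
E=\frac m2\,f(v)\,p\,(1+v^{-2}),
\end{equation}
and $f(v)=F(\frac12(v+v^{-1}))$. For a symmetric finger, the requirement that $v$ be the normal reads
\begin{equation}\label{side}
v=v_*,\qquad v_*(\zeta)=\big(p(\zeta)/p(-\zeta)\big)^{1/2}.
\end{equation}
We shall treat eq.~(\ref{main}) as an ordinary differential equation for $v$, with $p$ and $\omega$ given. Eq.~(\ref{side}) will be recovered at the end.

For $m=c=\sigma=0$ the solution is that of Saffman and Taylor. With $a=\lambda/(1-\lambda)$ it is
\begin{equation}\label{st}
p_0=\frac{2(1-\lambda)}{\pi}\,\frac{a+\zeta}{1-\zeta^2},\qquad
\omega_{0\zeta}=\frac{2\lambda}{\pi(1-\zeta^2)},\qquad
v_0^{-2}=X\equiv\frac{a-\zeta}{a+\zeta}.
\end{equation}
Since $\lambda<\frac12$, we have $a<1$. The singularity $\zeta=a$ of $v_0$ thus lies on the axis of the cell, ahead of the nose. At that point
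\[
-\frac{dX}{dz}=k_0\equiv\frac{\pi(1-2\lambda)}{8\lambda^2(1-\lambda)} .
\]
In terms of $g=2\omega_\zeta/p-1$, which equals $X$ for the solution (\ref{st}), eq.~(\ref{main}) becomes
\begin{equation}\label{geq}
\frac2p\,P_\zeta+v^{-2}-mf(v)(1+v^{-2})=g .
\end{equation}

We replace $\Ca$ and $\eps$ by
\begin{equation}\label{nu}
\delta=2^{-1/2}m^{3/4},\qquad
\nu=2^{1/3}k_0\,c\,\delta^{-7/3}
=C_0\,\frac{1-2\lambda}{\lambda^2(1-\lambda)}\,\frac{\eps}{\Ca^{3/2}},
\end{equation}
where $C_0=\sqrt2\,\pi J/(12I^{7/4})$. When $\delta\to0$ with $\nu$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{sizes}
m\asymp\delta^{4/3},\qquad c\asymp\delta^{7/3},\qquad h\equiv\sqrt\sigma\asymp\delta^2 .
\end{equation}
The sign $\asymp$ means that the ratio is bounded above and below by positive constants.

Near $\zeta=a$ put $X=\delta\xi$ and $v^{2/3}=\delta^{-1/3}Y$, and divide eq.~(\ref{geq}) by $\delta$. The curvature term acquires a coefficient of order $\delta^{1/2}$. If $g-X=o(\delta)$ and $p/p_0\to1$, the other terms tend to those of the inner equation
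\begin{equation}\label{inner}
\nu\,\frac{dY}{d\xi}=H(Y)-\xi,\qquad H(Y)=Y^{-3}-Y .
\end{equation}
This passage to the limit is justified in section \ref{outer}.

\section{Inner and outer nonlinear differential equations for the finger}

Both equations will be solved by means of one elementary estimate. Consider $de/d\chi=A\,(e-G)$ along an oriented path in the complex $\chi$ plane. Suppose that, for some $\theta>0$ and some positive weight $W$,
\begin{equation}\label{path}
\re(A\,d\chi)\le-\theta\,|A\,d\chi|,\qquad |d\log W|\le\tfrac12\theta\,|A\,d\chi| .
\end{equation}
Variation of constants then gives
\begin{equation}\label{est}
\sup\frac{|e|}{W}\le\frac{|e|}{W}\bigg|_{\rm start}+\frac2\theta\,\sup\frac{|G|}{W}.
\end{equation}
If the path starts at infinity and $\int|A\,d\chi|$ diverges there, exactly one solution has $e/W$ bounded. It obeys eq.~(\ref{est}) without the first term on the right.

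In the domains used below, Cauchy's theorem makes the variation of constants integral independent of the path. The solution is then analytic when $A$ and $G$ are.

\subsection{The inner equation}\label{innersec}

Write $\xi=H(s)$ with $0\le\arg s\le\pi/4$, and introduce
\[
Z(s)=s-2s^{-3}-\tfrac97s^{-7},\qquad \frac{dZ}{ds}=H'(s)^2 .
\]
The only zero of $H'$ in this sector is $s_0=3^{1/4}e^{i\pi/4}$. It is simple, and
\begin{equation}\label{Z0}
Z_0\equiv Z(s_0)=\tfrac{32}{21}\,s_0 .
\end{equation}

{\sl The inverse function $s(Z)$.} The map $Z$ sends the positive axis monotonically onto the real line, and the edge $\arg s=\pi/4$ monotonically onto the line $e^{i\pi/4}\mathbb R$. It tends to infinity as $s\to0$ or $s\to\infty$. Hence the real inverse continues into both sectors $0<\arg Z<\pi/4$ and $\pi/4<\arg Z<\pi$.

Now lift the half line $\arg Z=\pi/4$, starting from the positive zero of $Z$. The lift can meet the edge only at $s_0$, because near any other point of the edge the preimage of the line is the edge itself. It cannot avoid the edge forever: in the first sector $s\sim Z$ at infinity, and that branch maps the half line into the edge. So the lift reaches $s_0$ at $Z=Z_0$.

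It follows that $s(Z)$ is analytic in the upper half plane slit along $Z_0[1,\infty)$, and tends to $s_0$ at the tip of the slit. In the second sector, as $Z\to\infty$,
\begin{equation}\label{args}
s\to0,\qquad \arg s=\tfrac17(\pi-\arg Z)+o(1).
\end{equation}

{\sl Two solutions.} With $Y=s+e$, eq.~(\ref{inner}) becomes
\[
\nu\,\frac{de}{dZ}=e-G,\qquad
G=\frac{\nu}{H'(s)^2}-\frac{H(s+e)-H(s)-H'(s)e}{H'(s)} .
\]
Let $\rho=\min(|s|,|s-s_0|)$. Inspection of the three limits $s\to0,s_0,\infty$ shows that
\[
\frac1{\rho\,|H'(s)|^2}\le\frac C{|Z-Z_0|},\qquad
\Big|\frac{\partial G}{\partial e}\Big|\le C\,\frac{|e|}\rho\quad\mbox{for }|e|\le\frac\rho2 .
\]
Take $W=\nu\rho/|Z-Z_0|$. Then $|G|\le CW$ at $e=0$, and $|d\log W|\le C|dZ|/|Z-Z_0|$. For a large fixed $L$ consider
\[
U_+=\{\im Z\ge0,\ \im(e^{-i\pi/4}Z)\ge L\nu\},\qquad
U_0=\{0\le\im Z\le\im Z_0-L\nu\}.
\]
The second domain is needed only for small $\nu$.

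In $U_+$ we integrate inwards from infinity along rays of inclination $\pi/4$. In $U_0$ we integrate along horizontal rays from $+\infty$. In both domains $|Z-Z_0|\ge L\nu$, so conditions (\ref{path}) hold. On a ball $|e|\le CW$ the Lipschitz constant of $G$ is $O(1/L)$. By eq.~(\ref{est}) and contraction there are solutions $Y_+$ on $U_+$ and $Y_0$ on $U_0$, with
\begin{equation}\label{track}
|Y-s|\le C\,\frac{\nu\rho}{|Z-Z_0|}.
\end{equation}

The solution $Y_0$ is real on the real axis. The contraction also works for slightly complex $\nu$, so both solutions are analytic in $\nu$. Eq.~(\ref{est}) with the weight $\rho$ shows that $Y_+$ is the only solution with $Y/s\to1$ along a ray of inclination $\pi/4$ in $U_+$. By eq.~(\ref{args}), on such a ray $\xi\to\infty$ with $\arg\xi\to-9\pi/28$.

Large negative $Z$ corresponds to large positive $\xi$. There $Y_+$ and $\overline{Y_+}$ solve the same first order equation, so $\im Y_+$ vanishes everywhere or nowhere. We denote its sign by $\Sigma(\nu)\in\{-1,0,1\}$. We now show that $\Sigma$ changes infinitely often as $\nu\to0$.

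{\sl The turning point.} Put
\[
Z=Z_0+\nu\tau,\qquad Y=s_0+\nu^{1/3}\hat Y,\qquad \xi=H(s_0)+\nu^{2/3}\hat\xi,
\]
and let $H_2=\frac12H''(s_0)$. As $\nu\to0$, the quantity $\nu^{-1/3}(s-s_0)$ tends to a function $\hat s$, with $\tau=\frac43H_2^2\hat s^3$ and $\hat\xi=H_2\hat s^2$. By eq.~(\ref{track}) and Montel's theorem, subsequences of $\hat Y_+$ and $\hat Y_0$ converge to solutions of
\[
\frac{d\hat Y}{d\hat\xi}=H_2\hat Y^2-\hat\xi,\qquad \hat Y=\hat s\,\big(1+O(1/\tau)\big).
\]
The limits are defined in the half planes $\im(e^{-i\pi/4}\tau)>L$ and $\im\tau<-L$ respectively.

The substitution $\hat Y=-\psi'/(H_2\psi)$ gives Airy's equation $\psi''=H_2\hat\xi\psi$, and $\log\psi=-\tau/2+O(\log|\tau|)$. Thus $\psi_+$ decays exponentially in the direction $\arg\tau=\pi/4$, and $\psi_0$ in the direction $\arg\tau=2\pi$. Here the argument is followed continuously through the overlap of the half planes.

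In the $\hat\xi$ plane these two directions differ by $7\pi/6$. A nonzero solution of Airy's equation decays in at most one of three sectors of opening $2\pi/3$, and that decay determines it up to a factor. Hence the limits do not depend on the subsequence, and $\psi_+$ and $\psi_0$ are linearly independent. At any fixed point $\tau_1$ of the overlap, the difference $D=Y_+-Y_0$ therefore satisfies
\[
D=\nu^{1/3}\big(D_1+o(1)\big),\qquad D_1\ne0 .
\]

{\sl The phase.} Choose $\tau_1$ to be a large positive multiple of $-1-Z_0$. For small $\nu$, the segment from $Z_0+\nu\tau_1$ to $Z=-1$ then lies in $U_+\cap U_0$. On it, eq.~(\ref{track}) gives
\[
\frac{dD}{dZ}=\Big[\frac1\nu+O\Big(\frac1{|Z-Z_0|}\Big)\Big]D .
\]
So $D(-1)\neq0$, and it has an argument, continuous in $\nu$, equal to
\[
-\frac{\im Z_0}{\nu}+O\Big(\log\frac1\nu\Big).
\]
At $Z=-1$ we have $\im Y_+=\im D$. This is an analytic function of $\nu$ that does not vanish identically, so its zeros are isolated. For each large $n$ the argument above crosses the value $-n\pi$. Hence $\Sigma$ changes sign at an isolated zero $\nu_n$, with
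\begin{equation}\label{nun}
\frac1{\nu_n}=\frac{n\pi}{\im Z_0}+O(\log n).
\end{equation}
We define $K_n=C_0/\nu_n$. Eqs.~(\ref{Z0}) and (\ref{nun}) give eq.~(\ref{Kn}).

\subsection{The outer equation}\label{outer}

From now on $\nu$ lies in a short interval $[\nu_-,\nu_+]$ around $\nu_n$, with $\Sigma(\nu_-)\Sigma(\nu_+)=-1$. A large number $R$ will be fixed first, and $\delta$ is then taken small. Constants $C$ are independent of both. We write $\jz=1+|\zeta|$ and $r=|X|$.

{\sl The domain.} Introduce
\[
\chi=\int_0^\zeta v_0^{-3/2}p_0\,d\zeta
=\frac{2(1-\lambda)}\pi\int_0^\zeta\frac{(a-\zeta)^{3/4}(a+\zeta)^{1/4}}{1-\zeta^2}\,d\zeta .
\]
This is a Schwarz-Christoffel map, and it acts on the boundary of the first quadrant as follows.
\begin{itemize}
\item The segment $[0,a]$ goes to a real segment $[0,\chi_a]$.
\item The segment $[a,1)$ goes to a ray from $\chi_a$ in the direction $e^{-3\pi i/4}$.
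\item The wall $(1,\infty)$ goes to a full line of inclination $\pi/4$, to the right of that ray.
\item The interface $\zeta=it$ goes to a curve of inclination $\frac\pi2-\frac12\arctan(t/a)$.
\end{itemize}
These curves do not cross, so $\chi$ is univalent in the quadrant. At infinity $\chi=C_1e^{i\pi/4}\log\zeta+C_2+o(1)$ with $C_1>0$.

Let $\Gamma$ be the broken line that leaves the origin with inclination $\pi/6$ and, above a small fixed height, continues with inclination $\pi/4$. The height is chosen so that $\chi_a+\Gamma$ stays away from the image of the wall.

Let $\ell$ be the path that leaves $\chi(-d)$ with inclination $\pi/3$ until it meets the image of the interface, and then follows that image to infinity. Here $d>0$ is small and fixed. Finally, let $\zeta_R$ be the real point at which $X=R\delta$.

The domain $\DD$ is the closed region bounded by $\ell$, the real axis and $\chi(\zeta_R)+\Gamma$. We use the same names for the corresponding sets in the $\zeta$ plane. The domain contains the upper half of the interface, and on it $R\delta/C\le r\le C$.

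Since $\ell$ is everywhere steeper than $\Gamma$, each point of $\DD$ lies on a path of the following kind. The path starts at $\chi(-d)$, follows $\ell$ or the real axis, and then goes to infinity along a horizontal translate of $\Gamma$. We call these paths, and $\ell$ itself, admissible. Their inclinations lie in a compact subset of $[0,\pi/2)$.

We also need three contours $\gamma_1,\gamma_2,\gamma_3$ in the $\zeta$ plane. The contour $\gamma_k$ consists of the preimage of $\chi(ka/4)+\Gamma$ and its complex conjugate, and is oriented upwards. The curves $\pm\gamma_k$ and $\ell\cup\bar\ell$ are disjoint and asymptotic to different directions. Points $t$ and $\zeta$ on two different curves therefore satisfy $|t-\zeta|\asymp\langle t\rangle+\jz$.

{\sl The data.} We take
\begin{equation}\label{data}
p=p_0+2S_1+2S_2,\qquad \omega_\zeta=\frac{2V}{\pi(1-\zeta^2)}+2S_1 .
\end{equation}
Here $V$ is real, and $S_1,S_2$ are analytic to the right of $-\gamma_2$ and real on the real axis. They are restricted by
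\begin{equation}\label{ball}
|S_1|,\ |S_2|\le\delta^{7/6}\jz^{-3/2},\qquad |V-\lambda|\le\delta^{7/6}.
\end{equation}
With $j=p/p_0$, this gives $|j-1|+|g-X|\le C\delta^{7/6}\jz^{-1/2}$ on $\DD$.

{\sl Reduction to a first order system.} Put $v=v_0(1+e)$, let primes denote $d/d\chi$, and let $u=v_0'/v_0$. Eq.~(\ref{geq}) is exactly
\begin{multline}\label{exact}
\Big[\sigma\Big(\frac d{d\chi}-\frac u2-\frac{j'}j\Big)+c\,j\,v_0^{3/2}f_v(v)\Big]\big(e'+u(1+e)\big)\\
=\frac{j^2}2\Big[1-\frac1{(1+e)^2}+mf(v)\Big(v_0^2+\frac1{(1+e)^2}\Big)+(g-X)v_0^2\Big].
\end{multline}

Near $\zeta=a$ we have $\chi_a-\chi\sim CX^{7/4}$, and $-5\pi/6\le\arg(\chi_a-\chi)\le0$ in $\DD$. Hence
\begin{equation}\label{argv}
0\le\arg v_0\le\frac{5\pi}{21}+o(1)\qquad(\zeta\to a).
\end{equation}
Throughout $\DD$, the quantity $\frac12(v_0+v_0^{-1})=a/\sqrt{a^2-\zeta^2}$ has positive real part, and it tends to zero at infinity. By (F), $f(v)$ is then analytic for $|e|$ below a fixed constant. Direct differentiation and Cauchy's inequalities give
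\begin{gather}
|f|\le Cr^{-1/3},\qquad |v_0^{3/2}f_v|\le Cr^{-7/12},\qquad |v_0^2+1|\le Cr^{-1}\jz^{-1},\nonumber\\
|u|+|j'|\le Cr^{-7/4}\jz^{-1/2},\qquad |u'|\le Cr^{-7/2}\jz^{-1/2}.\label{coef}
\end{gather}

We write eq.~(\ref{exact}) as
\[
h^2e''+\beta he'-e=\mathcal R,\qquad \beta=\frac{2^{1/3}c}{3h}\,v_0^{7/6},
\]
which defines $\mathcal R$ as a function of $\chi$, $e$ and $e'$. The roots of $k^2+\beta k-1=0$ are
\[
k_2=-\tfrac12\big(\beta+\sqrt{\beta^2+4}\,\big),\qquad k_1=-1/k_2 .
\]
Defining $q$ by the first equation below, we obtain
\begin{equation}\label{sys}
he'=k_1(e+q),\qquad hq'=k_2(q-G),\qquad G=\mathcal R-hk_1'(e+q).
\end{equation}

We check conditions (\ref{path}) on admissible paths, traversed forwards for $q$ and backwards for $e$. Outside any fixed neighborhood of $a$ we have $\beta=O(\delta^{1/3})$. There $k_1\to1$ and $k_2\to-1$, and the first condition holds.

In a small neighborhood of $a$, eq.~(\ref{argv}) confines $\arg\beta$ to $[0,5\pi/18]$, up to an arbitrarily small error. The same is then true of $\arg(-k_2)=-\arg k_1$, and $|k_2|\asymp1+|\beta|$. The inclination of the paths there is at most $\pi/6$. Since $5\pi/18+\pi/6<\pi/2$, the first condition holds again.

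As weight we take
\[
W=\frac\delta r\,\jz^{-1/2},
\]
for which $|d\log W|\le Cr^{-7/4}|d\chi|$. The second condition follows from
\[
\frac{h\,r^{-7/4}}{|k_{1,2}|}\le C\big(h\,r^{-7/4}+c\,r^{-7/3}\big)\le C\big(\delta^{1/4}+R^{-7/3}\big).
\]

{\sl Solution of the system.} At $e=q=0$, eqs.~(\ref{sizes}) and (\ref{coef}) give
\[
|G|\le C\big(\sigma r^{-7/2}+c\,r^{-7/3}+m\,r^{-4/3}+\delta^{7/6}r^{-1}\big)\jz^{-1/2}\le CW .
\]
The derivatives of $G$ with respect to $e$ and $q$ are bounded by
\begin{equation}\label{lip}
C\big(|e|+|q|+R^{-1}\big)+o(1),
\end{equation}
uniformly as $\delta\to0$. This is immediate from eq.~(\ref{coef}) and $|k_1'|\le C|u|$ for every term except
\[
\big(c\,j\,v_0^{3/2}f_v/h-\beta\big)\,k_1\,(e+q).
\]
For small $r$, assumption (F) gives $f_v\sim\frac13\,2^{1/3}v^{-1/3}$. The first bracket is then $\beta$ times the sum of $O(|e|)$ and an arbitrarily small quantity, while $|\beta k_1|\le C$. For $r$ bounded below, the bracket is $O(\delta^{1/3})$. Its derivative in $e$ is $O(|\beta|)$ in both cases. This proves the bound (\ref{lip}).

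Let $e_*$ and $q_*$ be formed from $v_*$ of eq.~(\ref{side}) in the same way as $e$ and $q$ are formed from $v$. On $\ell$ they are $O(\delta^{7/6}\jz^{-1/2})$, and at $\zeta=-d$ they are real. We impose
\begin{equation}\label{start}
q=q_*\quad\mbox{at }\zeta=-d .
\end{equation}
Given $q$, integrate the first of eqs.~(\ref{sys}) from infinity. Insert the result in $G$, and integrate the second from $-d$. Since $W\le C/R$, eqs.~(\ref{est}) and (\ref{lip}) show that this map is a contraction of a ball $|q|\le CW$, for large $R$ and small $\delta$.

For all data obeying eq.~(\ref{ball}) we thus obtain a solution $v$ of eq.~(\ref{main}). It is continuous on $\DD$, analytic inside, and unique subject to eq.~(\ref{start}) and
\begin{equation}\label{bound}
|e|+|q|\le C\,\frac\delta r\,\jz^{-1/2}.
\end{equation}
By eq.~(\ref{sys}), $e$ and $q$ are locally equicontinuous. Uniqueness then implies that they depend continuously on $(S_1,S_2,V,\nu)$, in the sense of locally uniform convergence.

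{\sl Matching.} We claim that for small $\delta$, and for all data,
\begin{equation}\label{sign}
\operatorname{sign}\,\im v(\zeta_R)=\Sigma(\nu)\qquad\mbox{at }\nu=\nu_\pm .
\end{equation}
Take any sequence of data with $\delta\to0$. By eq.~(\ref{bound}),
\[
Y=\xi^{-1/3}(1+e)^{2/3},\qquad |e|\le C/|\xi| .
\]
On bounded sets of $\xi$ we have $|k_1|/h=O(\delta^{-7/4})$ and $d\chi/d\xi=O(\delta^{7/4})$, so $de/d\xi$ is bounded. A subsequence of $Y$ therefore converges locally uniformly, up to and including the half line $\xi\ge R$. In the interior the derivatives converge too, and the limit solves eq.~(\ref{inner}). By continuity it solves that equation on the half line as well.

The limiting domain contains the distant part of every sector $-\theta'\le\arg\xi\le0$ with $\theta'<10\pi/21$. This includes the direction $-9\pi/28$, along which $Y/s\to1$. The limit is therefore $Y_+$. Its imaginary part cannot vanish on $\xi\ge R$, so at $\xi=R$ it has the sign $\Sigma(\nu)$. This proves eq.~(\ref{sign}).

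\section{Stationary finger solutions}

It remains to choose the data so that $v$ is symmetric and obeys eq.~(\ref{side}).

{\sl The fixed point.} Form $P$ and $E$ from the solution $v$, and extend them to the lower half of $\gamma_3$ by complex conjugation. On $\gamma_3$ the function $r$ is bounded below, so eqs.~(\ref{sys}) and (\ref{bound}) give
\[
|P|\le C\delta^{7/3}\jz^{-1/2},\qquad |E|\le C\delta^{4/3}\jz^{-3/2}.
\]
For a function $Q$ on $\gamma_3$, and $\zeta$ to the left of it, put
\[
Q_-(\zeta)=\frac1{2\pi i}\int_{\gamma_3}\frac{Q(t)\,dt}{t-\zeta}.
\]
We define new data by
\begin{gather}
V^{\rm new}=\lambda-\frac1{2i}\int_{\gamma_3}E\,d\zeta,\qquad
\tilde E=E-\frac{2(\lambda-V^{\rm new})}{\pi(1-\zeta^2)},\nonumber\\
S_1^{\rm new}(\zeta)=\frac d{d\zeta}\big[P_-(-\zeta)\big],\qquad
S_2^{\rm new}(\zeta)=\tilde E_-(-\zeta).\label{map}
\end{gather}
The new data have the required reality properties.

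Because $\int_{\gamma_3}d\zeta/(1-\zeta^2)=i\pi$, the integral of $\tilde E$ vanishes. The kernel $1/(t+\zeta)$ in $S_2^{\rm new}$ may thus be replaced, for large $\zeta$, by $-t/[\zeta(t+\zeta)]$. The separation of the contours now gives, to the right of $-\gamma_2$,
\begin{equation}\label{gain}
|S_1^{\rm new}|+|S_2^{\rm new}|\le C\delta^{4/3}\jz^{-3/2},\qquad
|V^{\rm new}-\lambda|\le C\delta^{4/3}.
\end{equation}
Since $\frac43>\frac76$, the new data obey eq.~(\ref{ball}). Finally, let $\nu^{\rm new}$ be the point of $[\nu_-,\nu_+]$ nearest to
\[
\nu+\Sigma(\nu_-)\,\im v(\zeta_R).
\]

The allowed quadruples $(S_1,S_2,V-\lambda,\nu)$ form a convex set. By Montel's theorem it is compact for locally uniform convergence. Our map sends this set into itself, and is continuous by dominated convergence. The Schauder-Tychonoff theorem provides a fixed point.

By eq.~(\ref{sign}), both ends of the interval $[\nu_-,\nu_+]$ are moved inwards. At the fixed point, therefore, $\nu$ is interior and $\im v(\zeta_R)=0$.

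{\sl Symmetry.} On the segment $[-d,\zeta_R]$ the system (\ref{sys}) has real coefficients. Moreover $q$ is real at the left end and $e$ is real at the right end. Apply eq.~(\ref{est}), with $W=1$, to the difference between $(e,q)$ and its conjugate. The smallness of the bound (\ref{lip}) forces this difference to vanish.

So $v$ is real on the segment, and extends analytically to $\DD\cup\overline\DD$ by reflection. The contour $\gamma_3$ in the Cauchy integrals may now be moved to $\gamma_1$.

{\sl The function $v$ is the normal.} Between $\ell\cup\bar\ell$ and $\gamma_2$ define
\[
\Delta=\tfrac12\,p\,(v^{-2}-v_*^{-2})=\tfrac12\big[p\,v^{-2}-p(-\zeta)\big].
\]
By eq.~(\ref{bound}), $\Delta=O(\jz^{-3/2})$ there. Insert eqs.~(\ref{data}) and (\ref{map}) in eq.~(\ref{main}), and use $p_0(\zeta)+p_0(-\zeta)=2\omega_{0\zeta}$. The result is
\begin{equation}\label{Delta}
\Delta=S_1-S_2-(P-P_-)_\zeta+(\tilde E-\tilde E_-).
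\end{equation}
To the right of $\gamma_1$, Cauchy's formula gives
\[
Q-Q_-=-\frac1{2\pi i}\int_{\gamma_1}\frac{Q(t)\,dt}{t-\zeta},\qquad Q=P,\ \tilde E .
\]
Hence $\Delta$ continues analytically to the whole region on the right of $\ell\cup\bar\ell$. The estimates that led to eq.~(\ref{gain}) show that it remains $O(\jz^{-3/2})$. Let $M$ be the supremum of $|(1+\zeta)^{3/2}\Delta|$ over this region. By the maximum principle for bounded analytic functions, $M$ equals the supremum over $\ell$.

Let $P_*$ and $E_*$ be given by eq.~(\ref{PE}) with $v_*$ in place of $v$. Both are even, because $v_*(-\zeta)=1/v_*(\zeta)$ and $p(-\zeta)=p\,v_*^{-2}$. For $\zeta$ between $-\gamma_1$ and $\gamma_1$ put
\[
\mathcal CQ(\zeta)=\frac1{2\pi i}\int_{\gamma_1}\Big(\frac1{t-\zeta}+\frac1{t+\zeta}\Big)Q(t)\,dt .
\]
If $Q$ is even, analytic between these contours and decays like a power, Cauchy's formula gives $\mathcal CQ=Q$. This applies to $P_*$, to $E_*$ and to $1/(1-\zeta^2)$.

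Eq.~(\ref{Delta}) says that $\Delta=-(P-\mathcal CP)_\zeta+\tilde E-\mathcal C\tilde E$. It therefore takes the form
\begin{equation}\label{Theta}
\Delta+(P-P_*)_\zeta-(E-E_*)=\Theta,\qquad
\Theta=\big[\mathcal C(P-P_*)\big]_\zeta-\mathcal C(E-E_*).
\end{equation}
The left side is the difference between the right sides of eq.~(\ref{main}) for $v$ and for $v_*$. Thus $v_*$ solves eq.~(\ref{main}) with $\omega_\zeta-\Theta$ in place of $\omega_\zeta$.

In a neighborhood of $\gamma_1$ of width proportional to $\jz$ we have $|v-v_*|\le CM\jz^{-1/2}$. By Cauchy's inequality, on $\gamma_1$,
\[
|P-P_*|\le C\delta^{7/3}M\jz^{-1/2},\qquad |E-E_*|\le C\delta^{4/3}M\jz^{-3/2}.
\]
It follows that $|\Theta|\le C\delta^{4/3}M\jz^{-3/2}$ on $\ell$.

Along $\ell$, then, $(e_*,q_*)$ solves the system (\ref{sys}) with an additional term in $G$, of size at most $C\delta^{4/3}M\jz^{-1/2}$. By eq.~(\ref{start}), $q-q_*$ vanishes at the start of $\ell$. Eqs.~(\ref{est}) and (\ref{lip}) applied to the differences give
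\[
|e-e_*|\le C\delta^{4/3}M\jz^{-1/2}\quad\mbox{on }\ell .
\]
Hence $M\le C\delta^{4/3}M$, and for small $\delta$ we conclude that $M=0$. This is eq.~(\ref{side}), so both conditions (\ref{bc}) hold exactly.

{\sl The shape and the flow.} Let $z=\int_0^\zeta p\,d\zeta$, and let $z_0$ be the Saffman-Taylor map. By eq.~(\ref{gain}), in the closed right half plane,
\[
p/p_0=1+O(\delta^{4/3}),\qquad z-z_0=O\big(\delta^{4/3}\min(|\zeta|,1)\big).
\]
The difference $z-z_0$ is real on the real axis and has a real limit at infinity. So the walls remain at $y=\pm1$, and the tails tend to $y=\pm\lambda$.

On the upper half of the interface $0<y<1$, and $y-x$ increases strictly, as it does for $z_0$. The interface is therefore a simple analytic curve inside the cell. By the argument principle, $z$ maps the slit half plane one to one onto the fluid.

The velocity $d\omega/dz=\omega_\zeta/p$ is real on the walls. It tends to $V$ as $\zeta\to1$, and to zero as $\zeta\to\infty$. All the conditions of the problem are met, and $\delta^{4/3}\asymp\Ca^{2/3}$ gives the error bounds in the theorem.

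The interval $[\nu_-,\nu_+]$ can be taken arbitrarily short. The solutions may thus be chosen with $\nu\to\nu_n$ as $\Ca\to0$. By eq.~(\ref{nu}) this is eq.~(\ref{law}), and part (a) is proved.

{\sl A given cell.} For part (b), note that $\lambda^2(1-\lambda)/(1-2\lambda)$ increases from $0$ to $\infty$ on $(0,\frac12)$. With $\eps\,\Ca^{-3/2}$ fixed, eq.~(\ref{nu}) determines $\lambda$ as a continuous function of $\nu$.

We keep the contours $\gamma_k$ that belong to $\lambda(\nu_n)$, and let $p_0$, $\DD$ and $\zeta_R$ vary with $\lambda(\nu)$. The boundaries of $\DD$ and their asymptotic directions vary continuously. If $[\nu_-,\nu_+]$ is short, the separation of the curves and all the estimates above are uniform in $\nu$. The same fixed point argument then proves part (b).

\section{Conclusions}

With the films included, the stationary Hele-Shaw equations have finger solutions of every width between $0$ and $\frac12$. The limit $1/\sqrt5$ found from the truncated stream function of ref.~\cite{kw} does not hold for them. By eq.~(\ref{law}), at small $\Ca$ the $n$th family lies below that value whenever $\eps\,\Ca^{-3/2}$ is fixed below $(3+\sqrt5)/(5K_n)$. The width of these fingers is governed by $\eps\,\Ca^{-3/2}$ rather than by $B$ alone.

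The selection arises from the inner equation (\ref{inner}), in which both effects of the films appear. The pressure drop supplies the derivative. The fluid left behind supplies the term $-Y$, which creates the turning point $s_0$ off the axis and makes the symmetry condition oscillate. With the physical values of $I$ and $J$, eq.~(\ref{Kn}) gives $K_n\approx1.87\,n$ for large $n$.

The theorem requires the film law to be regular at $N=0$. The rounding may be arbitrarily slight and does not affect $K_n$, but the unrounded power $N^{2/3}$ is not covered. Nor does the theorem say that these families exhaust the solutions, or which of them is stable. The last question requires the time dependent equations.

\end{document}
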